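\documentclass{amsart}
\usepackage{amssymb}
\title{The band matrix CLT by way of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Assumption}[subsection]{Assumption}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}

\begin{document}
\begin{abstract}
A short proof is given of the central limit theorem of Anderson and
Zeitouni for linear statistics of symmetric random matrices with
independent entries and a variance profile. The hypotheses and the
variance formula are the original ones. We compute the moments of the
normalized characteristic polynomial, viewed as a formal power series,
and then take a logarithm. Only disjoint cycles have to be counted.
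The same expansion yields the law of large numbers, the correction to
the mean and, under a Poincar\'e inequality, the extension to
continuously differentiable test functions.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Wigner \cite{Wig}, the standard elementary approach
to the spectrum of a large symmetric random matrix has been to expand
traces of powers over closed walks; see \cite{AGZ} for an account.
Anderson and Zeitouni \cite{AZ} carried this approach to the level of
fluctuations for their \emph{band matrix model}, in which the law of an
entry depends on its position. They obtained a central limit theorem
(CLT) with an explicit variance, at the price of a long classification
of systems of walks.

Here we prove their theorem without enumerating walks. As an example,
let $X$ be the symmetric $N$-by-$N$ matrix with entries
$N^{-1/2}s(i/N,j/N)^{1/2}\xi_{ij}$ for $i\le j$. The function $s$ is
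continuous, symmetric and nonnegative on $[0,1]^2$, and the $\xi_{ij}$
are i.i.d.\ and centered, with all moments finite. Consider the formal
power series
\[
R(t)=\frac{\det(1-tX)}{E\det(1-tX)}.
\]
We shall show that, for an explicit series $K$ and coefficient by
coefficient,
\begin{equation}\label{eq:intro}
E\,R(t_1)\cdots R(t_p)\longrightarrow
\exp\sum_{a<b}K(t_a,t_b).
\end{equation}
The right side gives the moments of the exponential of a Gaussian
series. The coefficients of $\log R$ are polynomials in those of $R$,
and up to additive constants they are the variables $-\tr X^n/n$.
So \eqref{eq:intro} implies the CLT.

Two observations lead to \eqref{eq:intro}. First, a determinant is a
sum over families of \emph{disjoint} cycles. Once the cycles are
centered, the deterministic factors collect into a matching polynomial,
and the recursion for that polynomial is, up to $O(1/N)$, the equation
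defining the limiting spectral measure. This takes the place of all
tree counting. Second, in a product of determinants the only
terms that matter are those in which each vertex used is used exactly
twice. Disjointness then forces the cycles to coincide in pairs. This
takes the place of the classification of overlapping walks.

The closest earlier work is that of Koehler and Leung \cite{KL} on
Wigner matrices with i.i.d.\ entries. By resumming the cycle expansion
over matchings, they prove that the normalized characteristic
polynomial (indeed the normalized $\alpha$-determinant) converges as a
random holomorphic function to the exponential of a Gaussian series,
and they deduce a CLT. In the i.i.d.\ case, therefore, the idea of
Lemma~\ref{lem:expansion} and the limit in
Proposition~\ref{prop:log} are found there. Their theorem needs only
four moments, but it allows neither a variance profile nor a
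deterministic diagonal, and their mean polynomial is a Hermite
polynomial. We replace the Hermite asymptotics by a comparison of two
recursions. Since we work with formal series and moments, our proof of
the CLT needs no tightness estimate, no information about zeros and no
separate limit theorem for sums over cycles.

Other ingredients also have a history. The cycle expansion of a
determinant is classical \cite{Har}. The identification of a mean
characteristic polynomial with a matching polynomial goes back to
Godsil and Gutman \cite{GG}, and the recursion for ratios of matching
polynomials to Heilmann and Lieb \cite{HL}. Log-normal limits were
obtained from cycle expansions by Aizenman, Lebowitz and Ruelle
\cite{ALR} in the theory of spin glasses. Bordenave, Chafa\"{\i} and
Garc\'{\i}a-Zelada \cite{BCG} studied $\det(1-tX)$ for non-Hermitian
i.i.d.\ matrices, and we borrow their use of its second moment to bound
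the spectral radius. See \cite{FG,HaL} for extensions; in these papers
and in \cite{BCG} the limit of the determinant is identified from that
of the traces, which is opposite to the direction taken here.
Other CLTs for symmetric matrices with a variance profile rest on second
order Poincar\'e inequalities \cite{Cha,AJS} or on resolvent estimates
\cite{LX,LLS,WY}, under additional assumptions on the entries or on the
profile. Inhomogeneous random graphs are treated in \cite{ZZ}.

The paper is arranged as follows. The model is recalled in
\S\ref{sec:model} and the results are stated in \S\ref{sec:main}.
The determinant is expanded in \S\ref{sec:cycles} and its moments are
computed in \S\ref{sec:limits}. These two sections and the few lines of
\S\ref{sec:clt} make up the whole proof of the main result,
Theorem~\ref{thm:main}. The rest concerns the companion results of
\cite{AZ}: the law of large numbers (\S\ref{sec:lln}), the mean
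(\S\ref{sec:mean}), differentiable test functions (\S\ref{sec:conc})
and generalized Wigner matrices (\S\ref{sec:cheb}). No result of
\cite{AZ} or \cite{KL} is used.

\section{The model}\label{sec:model}

\subsection{The band matrix model}
Let $\theta$ be a Borel probability measure on a Polish space, whose
points are called \emph{colors}. We are given bounded measurable real
functions $D$ and $d^{(2)}\ge0$ of one color, and bounded measurable
symmetric functions $s=s^{(2)}\ge0$ and $s^{(4)}\ge 0$ of two colors.
The functions $D$, $d^{(2)}$ and $c\mapsto s(c,c)$ are continuous at
$\theta$-almost every point. The functions $s$ and $s^{(4)}$ are
continuous at $\theta^{\otimes2}$-almost every point.

Each element $i$ of a countably infinite set of \emph{letters} has a
color $\kappa_i$. To unordered pairs of letters are attached independent
centered real random variables $\xi_{ij}=\xi_{ji}$ satisfying
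\[
E\xi_{ii}^2=d^{(2)}(\kappa_i),\qquad
E\xi_{ij}^2=s(\kappa_i,\kappa_j),\quad
E\xi_{ij}^4=s^{(4)}(\kappa_i,\kappa_j)\quad(i\ne j),
\]
and $\sup_{i,j}E|\xi_{ij}|^q<\infty$ for every $q\geq1$. For a set $\NNN$
of $N$ letters, $1\le N<\infty$, put
\[
\theta_\NNN=\frac1N\sum_{i\in\NNN}\delta_{\kappa_i},\qquad
X(\NNN)_{ij}=D(\kappa_i)\delta_{ij}+N^{-1/2}\xi_{ij}\quad(i,j\in\NNN).
\]
The empirical distribution of the eigenvalues of $X(\NNN)$ is denoted
by $L(\NNN)$.

\subsection{Generating functions}
Power series are formal unless we say otherwise. Their integrals,
expectations and limits are taken coefficient by coefficient. For a
series $F$ and a polynomial $h$ in the same variables,
$\langle F,h\rangle$ is the sum of the products of corresponding
coefficients. For a measure $\nu$ we write
$\langle\nu,f\rangle=\int f\,d\nu$.

Given a probability measure $\sigma$ on colors, the equation
\begin{equation}\label{eq:Phi}
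\Phi_\sigma(c,t)=t+t\,\Phi_\sigma(c,t)
\Big(D(c)+\int s(c,c')\Phi_\sigma(c',t)\,\sigma(dc')\Big)
\end{equation}
determines recursively a series
$\Phi_\sigma(c,t)=\sum_{n\ge1}\Phi_{n,\sigma}(c)t^n$.
Abbreviating $\Phi_\sigma(c,x)\Phi_\sigma(c,y)\sigma(dc)$ to
$\omega(dc)$, define
\begin{align*}
\Theta_\sigma(x,y)&=\sum_{r\ge1}\frac1r\int
s(c_1,c_2)s(c_2,c_3)\cdots s(c_r,c_1)\,\omega(dc_1)\cdots\omega(dc_r),\\
\Psi_\sigma(x,y)&=\int\big(d^{(2)}(c)-2s(c,c)\big)\,\omega(dc)\\
&\qquad+\frac12\int\big(s^{(4)}(c_1,c_2)-3s(c_1,c_2)^2\big)\,
\omega(dc_1)\omega(dc_2).
\end{align*}
For $r=1$ the integrand in $\Theta_\sigma$ is $s(c_1,c_1)$, and for
$r=2$ it is $s(c_1,c_2)^2$. We drop the subscript when $\sigma=\theta$
and shorten it to $\NNN$ when $\sigma=\theta_\NNN$. These are the series
of \cite{AZ}. Finally, put
\[
K(x,y)=2\Theta(x,y)+\Psi(x,y)=\sum_{m,n\ge1}K_{mn}x^my^n.
\]
The next lemma, proved in \S\ref{sec:lln} under
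Assumption~\ref{ass}, is not needed for the CLT.

\begin{Lemma}\label{lem:mu}
For $\sigma=\theta$ or $\sigma=\theta_\NNN$, exactly one probability
measure $\mu_\sigma$ on $\RR$ has moments
$\langle\mu_\sigma,x^n\rangle=\langle\sigma,\Phi_{n+1,\sigma}\rangle$,
$n\ge0$. It is supported in $[-b_0,b_0]$, where
$b_0=|D|_\infty+2|s|_\infty^{1/2}$.
\end{Lemma}

\section{Assumptions and main theorem}\label{sec:main}

We write $\Rightarrow$ for weak convergence. The following is in force
throughout.

\begin{Assumption}\label{ass}
In the model of \S\ref{sec:model}, the sets $\NNN_1,\NNN_2,\dots$ have
cardinalities $N_k\to\infty$, and $\theta_{\NNN_k}\Rightarrow\theta$.
\end{Assumption}

The four theorems below are due to Anderson and Zeitouni
\cite[\S3]{AZ}. The second is the main one. Put
\[
Z_{f,k}=\tr f(X(\NNN_k))-E\tr f(X(\NNN_k)).
\]

\begin{Theorem}\label{thm:lln}
We have $L(\NNN_k)\Rightarrow\mu$ in probability, and
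$\mu_{\NNN_k}\Rightarrow\mu$.
\end{Theorem}

\begin{Theorem}\label{thm:main}
For every real polynomial $f$, the variables $Z_{f,k}$ converge, in
distribution and in moments, to a centered Gaussian variable of variance
\begin{equation}\label{eq:var}
\big\langle 2\Theta(x,y)+\Psi(x,y),\,xf'(x)\,yf'(y)\big\rangle.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:mean}
For every real polynomial $f$,
\[
E\tr f(X(\NNN_k))-N_k\langle\mu_{\NNN_k},f\rangle\longrightarrow
\tfrac12\big\langle\Theta(t,t)+\Psi(t,t),\,tf'(t)\big\rangle.
\]
\end{Theorem}

\begin{Theorem}\label{thm:wigner}
Suppose that $D\equiv0$ and $\int s(c,c')\theta(dc')\equiv1$. Then $\mu$
is the standard semicircle law $\sigma_S$, and the variance
\eqref{eq:var} equals \eqref{eq:cheb} below. If the $\xi_{ij}$ satisfy
a Poincar\'e inequality with a common constant, then the CLT with
variance \eqref{eq:cheb} holds for every continuously differentiable $f$
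of polynomial growth.
\end{Theorem}

\section{Cycles and matchings}\label{sec:cycles}

\subsection{Notation}
Fix $\NNN$. For $i,j\in\NNN$, equal or not, write
\[
X=X(\NNN),\quad D_i=D(\kappa_i),\quad W_{ij}=N^{-1/2}\xi_{ij},\quad
S_{ij}=N^{-1}s(\kappa_i,\kappa_j).
\]
With $m_i(t)=\Phi_\NNN(\kappa_i,t)$, equation \eqref{eq:Phi} reads
\begin{equation}\label{eq:m}
m_i=t+t\,m_i\Big(D_i+\sum_{j}S_{ij}m_j\Big).
\end{equation}
For $A\subset\NNN$, let $X^A$ be $X$ with the rows and columns in $A$
deleted, and put
\[
P^A(t)=E\det(1-tX^A),\qquad R(t)=\frac{\det(1-tX)}{P^\emptyset(t)}.
\]
The empty determinant is $1$. Each $P^A$ has constant term $1$ and so is
invertible as a power series. We write $A+i$ for $A\cup\{i\}$.

A series is $O(N^{-a})$ if each of its coefficients is at most
$N^{-a}$ times a constant in absolute value. The constant may depend on
the model, on the monomial, and on the \emph{number} of letters in any
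set that indexes the series. It does not depend on $\NNN$ or on the
letters themselves.

\subsection{Cycles and packings}
A \emph{cycle} is a graph $C$ with vertices in $\NNN$ of one of three
kinds, to which we give the following weights:
\[
w(C)=\begin{cases}
-W_{ii}&\text{if $C$ is the loop at $i$,}\\
-(W_{ij}^2-S_{ij})&\text{if $C$ is a single edge $ij$, $i\ne j$,}\\
-2\prod_{ij\in C}W_{ij}&\text{if $C$ is a polygon with at least three
vertices.}
\end{cases}
\]
Loops count as edges. A \emph{packing} $\Gamma$ is a set, possibly
empty, of vertex-disjoint cycles. We regard it as a graph whose
components are these cycles. Let $V(\Gamma)$ be its vertex set, let
$|\Gamma|$ be its number of \emph{vertices}, and put
\[
w(\Gamma)=\prod_{C\in\Gamma}w(C),\qquad
m_\Gamma=\prod_{i\in V(\Gamma)}m_i.
\]
A cycle is treated as a packing with one component. The essential
property of the weights is this:
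\begin{equation}\label{eq:centered}
\parbox{0.8\textwidth}{$N^{|\Gamma|/2}w(\Gamma)$ is a product with one
factor for each edge $ij$ of $\Gamma$. That factor is a centered
function of $\xi_{ij}$, with uniformly bounded moments of each order.}
\end{equation}

\begin{Lemma}\label{lem:expansion}
We have
\begin{equation}\label{eq:det}
\det(1-tX)=\sum_\Gamma w(\Gamma)\,t^{|\Gamma|}P^{V(\Gamma)}(t),
\end{equation}
and for $i\notin A$,
\begin{equation}\label{eq:P}
P^A=(1-tD_i)P^{A+i}-t^2\sum_{j\notin A+i}S_{ij}P^{A+i+j}.
\end{equation}
\end{Lemma}

\begin{proof}
Expand $\det(1-tX^A)$ over permutations and factor each permutation
into cycles. With signs included, the contributions are:
\begin{itemize}
\item $(1-tD_i)+t\,w(C)$ from a fixed point $i$, where $C$ is the loop
at $i$;
\item $-t^2S_{ij}+t^2w(C)$ from a transposition $(ij)$, where $C$ is the
edge $ij$;
\item $t^{|C|}w(C)$ from the two orientations of a polygon $C$ together.
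\end{itemize}
Multiply out. The term with no factor $w$ is
\begin{equation}\label{eq:matching}
\sum_{\text{matchings of }\NNN\setminus A}\
\prod_{ij\text{ matched}}(-t^2S_{ij})
\prod_{i\text{ unmatched}}(1-tD_i).
\end{equation}
All other terms are centered by \eqref{eq:centered}, so
\eqref{eq:matching} equals $P^A$. Now take $A=\emptyset$ and group the
terms by the packing $\Gamma$ formed by their factors $w$. The remaining
factors sum to \eqref{eq:matching} for the set $V(\Gamma)$, which gives
\eqref{eq:det}. To get \eqref{eq:P}, sort the matchings in
\eqref{eq:matching} by the partner of $i$, if any.
\end{proof}

For $i\notin A$ put $g_i^A=tP^{A+i}/P^A$. Multiplication of
\eqref{eq:P} by $t/P^A$ gives
\begin{equation}\label{eq:g}
g_i^A=t+t\,g_i^A\Big(D_i+\sum_{j\notin A+i}S_{ij}g_j^{A+i}\Big).
\end{equation}

\begin{Lemma}\label{lem:ratio}
The series $m_i$ and $g_i^A$ are $O(1)$, and $g_i^A=m_i+O(N^{-1})$.
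Consequently
\begin{equation}\label{eq:R}
R=\sum_\Gamma w(\Gamma)\,g_\Gamma,\qquad
g_\Gamma:=t^{|\Gamma|}P^{V(\Gamma)}/P^\emptyset=m_\Gamma+O(N^{-1}).
\end{equation}
\end{Lemma}

\begin{proof}
Equations \eqref{eq:m} and \eqref{eq:g} express the coefficients of
$t^n$ through coefficients of lower degree. We have $S_{ij}=O(N^{-1})$,
and the sum in \eqref{eq:g} omits only $\#A+1$ of the indices in
\eqref{eq:m}. The first assertions thus follow by induction on $n$, for
all $A$ and $i$ at once. For $V(\Gamma)=\{i_1,\dots,i_r\}$ we have the
telescoping product
\begin{equation}\label{eq:telescope}
g_\Gamma=g_{i_1}^{\emptyset}\,g_{i_2}^{\{i_1\}}\cdots
g_{i_r}^{\{i_1,\dots,i_{r-1}\}},
\end{equation}
so \eqref{eq:R} follows from \eqref{eq:det}.
\end{proof}

\section{Limit calculations}\label{sec:limits}

From now on limits are taken along $\NNN=\NNN_k$, and $k$ is usually
suppressed. Define
\[
K_\NNN(x,y)=\sum_{\text{cycles }C}E[w(C)^2]\,m_C(x)\,m_C(y).
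\]

\begin{Lemma}\label{lem:K}
We have $N^{-1}\sum_im_i\to\int\Phi(c,t)\,\theta(dc)$,
$\Theta_\NNN\to\Theta$ and $K_\NNN\to K$.
\end{Lemma}

\begin{proof}
Iterate \eqref{eq:Phi}. Each coefficient of $\int\Phi_\sigma\,d\sigma$,
$\Theta_\sigma$ or $\Psi_\sigma$ becomes a finite linear combination,
the same for all $\sigma$, of integrals $\int F\,d\sigma^{\otimes q}$.
Each $F$ is a product of factors $D(c_a)$, $d^{(2)}(c_a)$, $s(c_a,c_a)$,
$s(c_a,c_b)$ and $s^{(4)}(c_a,c_b)$ with $a\ne b$. Hence $F$ is bounded
and continuous at $\theta^{\otimes q}$-almost every point. As color space
is Polish, $\theta_\NNN^{\otimes q}\Rightarrow\theta^{\otimes q}$. This
gives the first two limits, and also $\Psi_\NNN\to\Psi$.

It remains to see that $K_\NNN=2\Theta_\NNN+\Psi_\NNN+O(N^{-1})$.
Only cycles with a bounded number $r$ of vertices affect a given
coefficient. Such a cycle is described by $1$, $2$ or $2r$ ordered tuples
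of distinct letters, according as $r=1$, $r=2$ or $r\ge3$. Allowing
repeated letters costs $O(N^{-1})$. It turns the sum over these cycles
into the integral against $\omega^{\otimes r}$, for
$\sigma=\theta_\NNN$, of
\[
d^{(2)}(c_1),\qquad
\tfrac12\big(s^{(4)}(c_1,c_2)-s(c_1,c_2)^2\big),\qquad
\tfrac{4}{2r}\,s(c_1,c_2)\cdots s(c_r,c_1),
\]
respectively. These are the integrands of $2\Theta_\NNN+\Psi_\NNN$.
\end{proof}

\begin{Proposition}\label{prop:moments}
For each fixed $p\ge1$,
\[
E\prod_{a=1}^pR(t_a)=\exp\Big(\sum_{a<b}K_\NNN(t_a,t_b)\Big)+O(N^{-1/2}).
\]
\end{Proposition}

\begin{proof}
By \eqref{eq:R} the left side is
\begin{equation}\label{eq:tuples}
\sum_{\Gamma_1,\dots,\Gamma_p}E\big[w(\Gamma_1)\cdots w(\Gamma_p)\big]\,
g_{\Gamma_1}(t_1)\cdots g_{\Gamma_p}(t_p).
\end{equation}
Put $\ell=\sum_a|\Gamma_a|$. Since $t^{|\Gamma|}$ divides $g_\Gamma$ and
$m_\Gamma$, only bounded values of $\ell$ affect a given coefficient.
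By \eqref{eq:centered} the expectation in \eqref{eq:tuples} is
$O(N^{-\ell/2})$, and it vanishes unless each edge that occurs lies in
at least two of the $\Gamma_a$. We keep only the tuples with this
property.

Every vertex of a packing lies on one of its edges. So each vertex that
occurs also lies in at least two of the $\Gamma_a$, and the number $v$ of
distinct vertices is at most $\ell/2$. For given $\ell$ and $v$ there
are $O(N^v)$ tuples. Those with $v<\ell/2$ therefore contribute
$O(N^{-1/2})$. In the others each vertex lies in exactly two packings,
and replacing every $g_{\Gamma_a}$ by $m_{\Gamma_a}$ in all of them costs
$O(N^{-1})$.

Consider one of the latter tuples, and a vertex $i$ lying in $\Gamma_a$
and $\Gamma_b$. An edge at $i$ of either packing must be an edge of the
other, because no third packing contains $i$. The other end of that edge
then also lies in $\Gamma_a$ and $\Gamma_b$. Repeating the argument, we
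find that the cycle through $i$ is the same in both. Thus these tuples
correspond bijectively to single packings in which every cycle carries a
label $\{a,b\}$, $a<b$, naming the two packings to which it belongs.

Disjoint cycles have independent weights. Summing over the labels, we
find that \eqref{eq:tuples} equals, up to $O(N^{-1/2})$,
\[
\sum_{q\ge0}\frac1{q!}
\sum_{\substack{C_1,\dots,C_q\\ \text{disjoint}}}z_{C_1}\cdots z_{C_q},
\qquad z_C=E[w(C)^2]\sum_{a<b}m_C(t_a)m_C(t_b).
\]
The series $z_C$ is $O(N^{-|C|})$ and has no terms of total degree below
$2|C|$. A tuple $C_1,\dots,C_q$ that is not disjoint has fewer than
$|C_1|+\dots+|C_q|$ vertices, so admitting all such tuples costs
$O(N^{-1})$. The sum then becomes $\exp\sum_Cz_C$, as required.
\end{proof}

The coefficient matrix of $K_\NNN$ is positive semidefinite by its
definition. Hence so is $(K_{mn})$, and there is a centered Gaussian
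sequence $(Y_n)_{n\ge1}$ with $EY_mY_n=K_{mn}$. Put
$Y(t)=\sum_{n\ge1}Y_nt^n$.

\begin{Proposition}\label{prop:log}
Every joint moment of the coefficients of $\log R(t)$ converges to the
corresponding moment of the coefficients of $Y(t)-\frac12K(t,t)$.
\end{Proposition}

\begin{proof}
Put $R_\infty(t)=\exp(Y(t)-\frac12K(t,t))$ and $G=\sum_{a=1}^pY(t_a)$.
The Gaussian identity $Ee^G=e^{EG^2/2}$ holds for formal series. (To
check one coefficient, truncate $Y$ to a polynomial and let the $t_a$ be
real numbers.) Since
$EG^2=\sum_aK(t_a,t_a)+2\sum_{a<b}K(t_a,t_b)$, it gives
\[
E\prod_{a=1}^pR_\infty(t_a)=\exp\sum_{a<b}K(t_a,t_b).
\]
By Lemma~\ref{lem:K} and Proposition~\ref{prop:moments}, this is the
limit of $E\prod_aR(t_a)$. Comparing coefficients of
$t_1^{n_1}\cdots t_p^{n_p}$, we see that all joint moments of the
coefficients of $R$ converge to those of $R_\infty$. For a series with
constant term $1$, each coefficient of the logarithm is a universal
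polynomial in finitely many coefficients of the series. The joint
moments of the coefficients of $\log R$ therefore converge to those of
$\log R_\infty$.
\end{proof}

\section{Proofs of Lemma \ref{lem:mu} and Theorem \ref{thm:lln}}
\label{sec:lln}

\subsection{A formula for the traces}
Write $\partial=d/dt$. In terms of eigenvalues one sees that
$\tr(1-tX)^{-1}=N-t\partial\log\det(1-tX)$. By Cramer's rule this is
equivalent to
\[
\sum_i\det(1-tX^{\{i\}})=(N-t\partial)\det(1-tX).
\]
Taking expectations gives
$\sum_ig_i^\emptyset=Nt-t^2\partial\log P^\emptyset$. Hence
\begin{equation}\label{eq:trace}
\sum_{n\ge0}t^{n+1}\tr X^n=\sum_ig_i^\emptyset-t^2\partial\log R.
\end{equation}
By Proposition~\ref{prop:log}, each coefficient of $\log R$ is bounded in
$L^2$. Divide \eqref{eq:trace} by $N$ and use Lemmas~\ref{lem:ratio}
and~\ref{lem:K} to get
\begin{equation}\label{eq:lln}
\langle L(\NNN_k),x^n\rangle\longrightarrow
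\langle\theta,\Phi_{n+1}\rangle\quad\text{in }L^2.
\end{equation}

\subsection{Proof of Lemma \ref{lem:mu}}
Induction in \eqref{eq:Phi} shows that $|\Phi_{n,\sigma}(c)|$ is at most
the coefficient of $t^n$ in the solution of
$\phi=t+t\phi\,(|D|_\infty+|s|_\infty\phi)$. That solution is
$\sum_nt^{n+1}\int(|D|_\infty+|s|_\infty^{1/2}x)^n\sigma_S(dx)$, by the
usual quadratic equation for the semicircle law. So
$|\Phi_{n+1,\sigma}|\le b_0^n$, and any measure with the stated moments
is supported in $[-b_0,b_0]$ and is unique.

By \eqref{eq:lln}, the moments of $EL(\NNN_k)$ converge to the required
values for $\sigma=\theta$. These measures are thus tight, and any weak
limit point has the required moments. For $\sigma=\theta_\NNN$, apply the
case just proved to an auxiliary model. Its color space is the finite
discrete set $\NNN$ with the uniform measure, its functions $D$,
$d^{(2)}$ and $s$ are pulled back by $\kappa$, its entries are Gaussian,
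and its $k$th set has $k$ letters of each color. \qed

\subsection{Proof of Theorem \ref{thm:lln}}
Being compactly supported, $\mu$ is determined by its moments. By
\eqref{eq:lln}, every subsequence has a further subsequence along which,
almost surely, all moments of $L(\NNN_k)$ converge to those of $\mu$.
This proves the first assertion. The moments of $\mu_{\NNN_k}$ converge
to those of $\mu$ by Lemma~\ref{lem:K}, which proves the second. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:clt}

We have
\[
\log R(t)=-\sum_{n\ge1}\frac{t^n}{n}\tr X^n-\log P^\emptyset(t),
\]
and the last term is deterministic. Subtract expectations and apply
Proposition~\ref{prop:log}. The joint moments of the variables
$\tr X^n-E\tr X^n$ converge to those of the variables $-nY_n$. So, for
$f(x)=\sum_na_nx^n$, the moments of $Z_{f,k}$ converge to those of
$-\sum_{n\geq1}na_nY_n$. This variable is centered and Gaussian, with
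variance
\[
\sum_{m,n\ge1}ma_m\,na_n\,K_{mn}=\big\langle K(x,y),\,xf'(x)\,yf'(y)\big\rangle.
\]
A Gaussian law is determined by its moments, so convergence in
distribution follows. \qed

\section{Proof of Theorem \ref{thm:mean}}\label{sec:mean}

In view of \eqref{eq:trace}, we need only carry the comparison of
\eqref{eq:g} with \eqref{eq:m} one order further. A dot will denote the
derivation $t^2\partial$.

\begin{Lemma}\label{lem:second}
We have
$\sum_i(g_i^\emptyset-m_i)=-\frac12t^2\partial[\Theta_\NNN(t,t)]+O(N^{-1})$.
\end{Lemma}

\begin{proof}
Let $M=\diag(m_i)$ and $S=(S_{ij})$, and form the symmetric matrices
\[
B=S+SM^2S+SM^2SM^2S+\cdots,\qquad Q=M^2+M^2BM^2.
\]
The entries of $B$ are $O(N^{-1})$. Also $B=S+SM^2B$ and
$Q=M^2+M^2SQ$. Define vectors $\beta$ and $u$ by $\beta_i=B_{ii}m_i$ and
$u=-Q\beta$. Then $u_i=O(N^{-1})$ and $u=M^2(Su-\beta)$. We claim that
for $i\notin A$,
\begin{equation}\label{eq:claim}
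g_i^A-m_i=u_i-m_i^2\sum_{a\in A}B_{ia}m_a+O(N^{-2}).
\end{equation}

Solve \eqref{eq:m} for $1/m_i$ and \eqref{eq:g} for $1/g_i^A$, and
subtract. This gives
\[
g_i^A-m_i=g_i^Am_i\Big[\sum_{j\notin A+i}S_{ij}(g_j^{A+i}-m_j)
-\sum_{a\in A+i}S_{ia}m_a\Big].
\]
By Lemma~\ref{lem:ratio} the bracket is $O(N^{-1})$, so the factor
$g_i^Am_i$ can be replaced by $m_i^2$ with error $O(N^{-2})$. We now
prove \eqref{eq:claim} by induction on the degree, for all $A$ and $i$
at once. Since $t^2$ divides $m_i^2$, the inductive hypothesis allows us
to substitute \eqref{eq:claim} in the bracket. Extending the first sum
to all $j$ costs another $O(N^{-2})$. The bracket becomes
\[
(Su)_i-\sum_{a\in A+i}(SM^2B+S)_{ia}m_a
=(Su-\beta)_i-\sum_{a\in A}B_{ia}m_a,
\]
and multiplication by $m_i^2$ yields \eqref{eq:claim}.

Taking $A=\emptyset$, we are left to evaluate $\sum_iu_i$. Let $\one$ be
the vector of ones. Differentiation of $1/m_i=1/t-D_i-(Sm)_i$ gives
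$\dot m=M^2(\one+S\dot m)$, that is, $\dot m=Q\one$. Because $Q$ is
symmetric,
\[
\sum_iu_i=-\sum_i\dot m_i\beta_i=-\tr(M\dot MB).
\]
On the other hand $\Theta_\NNN(t,t)=\sum_{r\ge1}r^{-1}\tr(M^2S)^r$, and
applying $t^2\partial$ to this series gives $2\tr(M\dot MB)$.
\end{proof}

\subsection{End of the proof}
By Proposition~\ref{prop:log}, $E\log R\to-\frac12K(t,t)$. Take
expectations in \eqref{eq:trace}, subtract $\sum_im_i$, and use
Lemmas~\ref{lem:second} and~\ref{lem:K}:
\[
\sum_{n\ge0}t^{n+1}\big(E\tr X^n-N\langle\mu_\NNN,x^n\rangle\big)
\longrightarrow\tfrac12t^2\partial\big[K(t,t)-\Theta(t,t)\big].
\]
Since $K-\Theta=\Theta+\Psi$, the coefficient of $t^{n+1}$ gives the
theorem for $f(x)=x^n$. The general case follows by linearity. \qed

\section{Concentration}\label{sec:conc}

We now pass from polynomials to differentiable test functions. The
approximation argument follows \cite{AZ}. The bound on $\|X\|$ that it
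requires was obtained there by the F\"uredi--Koml\'os enumeration. Here
it comes from \eqref{eq:R}, in the manner of \cite{BCG}.

\begin{Lemma}\label{lem:norm}
There is a constant $b$ such that $\Pr(\|X(\NNN)\|\ge b)\le1/3$ for all
$\NNN$.
\end{Lemma}

\begin{proof}
In this proof $t$ is a complex number with $|t|\le\rho$, where
$\rho>0$ satisfies $\rho|D|_\infty+2\rho^2|s|_\infty\le1/2$. We have
$P^A(t)\ne0$ and $|g_i^A(t)|\le2\rho$. This follows by downward
induction on $A$, starting from $P^\NNN=1$, because \eqref{eq:P} reads
\[
P^A=P^{A+i}\Big(1-tD_i-t\sum_{j\notin A+i}S_{ij}g_j^{A+i}\Big)
\]
and the last factor has modulus at least $1/2$. So $R$ is analytic on
the closed disk, and $|g_\Gamma|\le(2\rho)^{|\Gamma|}$ by
\eqref{eq:telescope}.

Distinct packings have distinct edge sets, so their weights are
orthogonal by \eqref{eq:centered}. Hence
\[
E|R(t)-1|^2\le\sum_{\Gamma\ne\emptyset}E[w(\Gamma)^2](2\rho)^{2|\Gamma|}
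\le\exp\Big(\sum_CE[w(C)^2](2\rho)^{2|C|}\Big)-1.
\]
We have $\sum_{|C|=r}E[w(C)^2]\le a^r$ for a constant $a$ of the model.
So we can fix $\rho$, independently of $\NNN$, to make the right side at
most $1$. Write $R=1+\sum_{n\ge1}R_nt^n$ and
$H=\sum_{n\ge1}|R_n|^2\rho^{2n}$. Parseval's identity gives $EH\le1$.
If $\|X\|\ge2/\rho$, then $R$ has a zero with $|t|\le\rho/2$, and the
Cauchy--Schwarz inequality gives $1\le H\sum_{n\ge1}4^{-n}=H/3$.
By Markov's inequality we may take $b=2/\rho$.
\end{proof}

\subsection{Poincar\'e inequalities}
A real random variable $\xi$ satisfies a \emph{Poincar\'e inequality}
with constant $c_0$ if $\Var h(\xi)\le c_0Eh'(\xi)^2$ for all smooth
$h$. Let $F$ be a function of finitely many independent variables, each
with this property. We use two standard facts, tensorization and the
Gromov--Milman inequality \cite[Chapters 3 and 5]{Led}.
\begin{enumerate}
\item[(a)] If $F$ is $C^1$ with bounded gradient, then
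$\Var F\le c_0E|\nabla F|^2$.
\item[(b)] If $F$ is $\lambda$-Lipschitz and has a median at most $b$,
then $\Pr(F\ge b+u)\le a_1\exp(-a_2u/(\lambda\sqrt{c_0}))$ for $u>0$,
where $a_1,a_2>0$ are universal constants.
\end{enumerate}
For a polynomial $h$ put
$\mathcal V(h)=\langle K(x,y),xh(x)\,yh(y)\rangle$.

\begin{Theorem}\label{thm:C1}
Suppose that all the $\xi_{ij}$ satisfy a Poincar\'e inequality with
constant $c_0$. Then $\mathcal V$ extends uniquely to a continuous
quadratic form on $L^2(\mu)$. Moreover, there is a compact interval
$T\supset[-b_0,b_0]$ with the following property. If $f$ is measurable,
of polynomial growth, and $C^1$ on $T$, then $Z_{f,k}$ converges in
distribution to a centered Gaussian variable of variance
$\mathcal V(f')$.
\end{Theorem}

\begin{proof}
Take $b\ge b_0$ as in Lemma~\ref{lem:norm} and put $T=[-b-2,b+2]$.
Write $f=f_1+f_2$, where $f_1$ is $C^1$ with compact support and $f_2$
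vanishes on $[-b-1,b+1]$. The norm $\|X\|$ is a
$\sqrt{2/N}$-Lipschitz function of the independent entries $\xi_{ij}$.
By (b) and polynomial growth, for some $q$,
\[
E\big(\tr f_2(X)\big)^2\le
\mathrm{const}\cdot N^2\,E\big[\|X\|^q\one_{\|X\|>b+1}\big]\longrightarrow0.
\]
The derivative of $\tr f_1(X)$ with respect to $\xi_{ij}$ is
$(2-\delta_{ij})N^{-1/2}f_1'(X)_{ij}$. (This is clear for polynomials,
and extends by $C^1$ approximation on compact sets.) So (a) gives
$\Var\tr f_1(X)\le2c_0E\langle L(\NNN),(f_1')^2\rangle$. By
Theorem~\ref{thm:lln} we conclude that
\begin{equation}\label{eq:varbound}
\limsup_{k\to\infty}EZ_{f,k}^2\le2c_0\langle\mu,(f')^2\rangle.
\end{equation}

For polynomial $f$ the left side is $\mathcal V(f')$, by
Theorem~\ref{thm:main}. Thus
$0\le\mathcal V(h)\le2c_0\|h\|_{L^2(\mu)}^2$ for all polynomials $h$.
These are dense in $L^2(\mu)$, so $\mathcal V$ extends as claimed. For
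general $f$, choose polynomials $p_n$ with $p_n'\to f'$ uniformly on
$T$. Theorem~\ref{thm:main} for $p_n$ and \eqref{eq:varbound} for
$f-p_n$ give, for real $u$,
\[
\limsup_{k\to\infty}\big|Ee^{iuZ_{f,k}}-e^{-u^2\mathcal V(p_n')/2}\big|
\le|u|\sqrt{2c_0}\,\|f'-p_n'\|_{L^2(\mu)}.
\]
Letting $n\to\infty$ finishes the proof.
\end{proof}

\section{Diagonalization by Chebyshev polynomials}\label{sec:cheb}

We prove Theorem~\ref{thm:wigner}. Under its hypotheses the solution of
\eqref{eq:Phi} for $\sigma=\theta$ does not depend on the color. It is
the series $\Phi(t)$ satisfying $\Phi=t(1+\Phi^2)$, whose nonzero
coefficients are the Catalan numbers. Hence $\mu=\sigma_S$, and
\[
K(x,y)=\sum_{r\ge1}(2\lambda_r+\epsilon_r)\Phi(x)^r\Phi(y)^r.
\]
Here
\begin{gather*}
\lambda_r=\frac1r\int s(c_1,c_2)\cdots s(c_r,c_1)\,d\theta^{\otimes r},
\qquad
\epsilon_1=\int\big(d^{(2)}(c)-2s(c,c)\big)\,\theta(dc),\\
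\epsilon_2=\frac12\int\big(s^{(4)}-3s^2\big)\,d\theta^{\otimes2},\qquad
\epsilon_r=0\quad(r\ge3).
\end{gather*}

The Chebyshev polynomials $U_r$, $r\ge1$, defined by
$U_r(2\cos\vartheta)=\sin r\vartheta/\sin\vartheta$, form an orthonormal
basis of $L^2(\sigma_S)$. Their generating function and the relation
$t=\Phi/(1+\Phi^2)$ give
\[
\frac{t}{1-tx}=\frac{\Phi}{1-x\Phi+\Phi^2}=\sum_{r\ge1}U_r(x)\Phi(t)^r.
\]
Pair both sides with $th(t)$, where $h$ is a polynomial. The result is
$h(x)=\sum_rU_r(x)\langle\Phi^r,th\rangle$, so
$\langle\Phi^r,th\rangle=\langle\sigma_S,hU_r\rangle$. Therefore, for
polynomial $f$,
\begin{equation}\label{eq:cheb}
\mathcal V(f')=\sum_{r\ge1}(2\lambda_r+\epsilon_r)\,
\langle\sigma_S,f'U_r\rangle^2.
\end{equation}
Under the Poincar\'e hypothesis, $\mathcal V$ is continuous on
$L^2(\sigma_S)$ and diagonal in the basis $(U_r)$. So \eqref{eq:cheb}
holds whenever $f'\in L^2(\sigma_S)$, and Theorem~\ref{thm:C1} supplies
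the last assertion of Theorem~\ref{thm:wigner}. \qed

\section{Concluding remark}

Nothing above requires the variances to be bounded below, and
Theorem~\ref{thm:C1} does not require a basis that diagonalizes the
covariance. The results therefore apply to bipartite profiles. With the
test function $f(x)=g(x^2)$ they give the CLT for the generalized Wishart
matrices of \cite{AZ}. The further reduction of the variance to a
Chebyshev series in that case is a deterministic calculation, carried
out in \cite{AZ}, which we have not repeated.

\end{document}
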